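# Level sets of the stochastic wave equation driven by an arbitrary Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a system of $d$ linear stochastic wave equations on the line, with no assumption on the driving space-time Lévy noise. We determine exactly which values the solution attains. For each such value we compute the Hausdorff and packing dimensions of the level set, and we decide for every decreasing kernel whether that set has positive capacity. This removes all three hypotheses (symmetry, bounded transition densities and a scaling condition) from a theorem of Khoshnevisan and Nualart.

*Keywords:* capacity; level sets; Lévy noise; polar points; stochastic wave equation

## 1. Introduction and main results

Let $\dot L$ be an $\mathbf R^d$-valued Lévy noise on $\mathbf R^2$ with exponent $\Psi$. Thus $\dot L$ takes independent values on disjoint sets, and $\mathrm E\,e^{i\xi\cdot\dot L(A)}=e^{-|A|\Psi(\xi)}$, where $|A|$ is the Lebesgue measure of $A$. The system
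$$\partial_t^2u=\partial_x^2u+\dot L,\qquad u(0,\cdot)=\partial_tu(0,\cdot)=0,\tag{1.1}$$
has the mild solution
$$u(t,x)=\tfrac12\dot L\big(\{(s,y):0<s\le t,\ |y-x|\le t-s\}\big).$$
We use its natural version, described in Section 2.1, and study the level sets
$$Z_a:=\{(t,x):t>0,\ u(t,x)=a\},\qquad a\in\mathbf R^d.$$

For Gaussian noise, the hitting problem was solved by Dalang and Nualart [5], who also allow nonlinear coefficients. Ehm [7] studied level sets of stable sheets. The closest earlier result is due to Khoshnevisan and Nualart [14], who make three assumptions:

- **A1.** $\Psi$ is real.
- **A2.** $\Phi(w):=(2\pi)^{-d}\int e^{-w\Psi(\xi)}d\xi$ is finite for all $w>0$.
- **A3.** For each $c>0$ there is $A_c>0$ such that $\Psi(c\xi)\ge A_c\Psi(\xi)$ for all $\xi$.

Their Theorem 1.2 states that $Z_0$ is non-empty, a.s. or equivalently with positive probability, if and only if $\int_0^1w\Phi(w)\,dw<\infty$. In that case
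$$\dim_{\rm H}Z_0=2-\limsup_{w\downarrow0}\frac{\log\Phi(w)}{\log(1/w)}\qquad\text{a.s.}\tag{1.2}$$

More is known for additive Lévy processes, that is, sums of independent one-parameter processes. See [15, 16] for the symmetric case and [8, 11, 17, 21] for the non-symmetric case. The criteria given there for hitting a prescribed point assume the existence of densities. For a single Lévy process, Kesten [12] and Bretagnolle [4] showed that no such assumption is needed. We obtain a result of the same generality for (1.1).

Let $X$ be a Lévy process with exponent $\Psi$, and let $G:=\int_0^\infty e^{-w}\mathrm P\{X_w\in\cdot\}\,dw$ be its potential measure. The set
$$W:=\Big\{\xi\in\mathbf R^d:\sup_{c\in\mathbf R}|\Psi(c\xi)|<\infty\Big\}$$
is the linear subspace of directions in which $X$ is compound Poisson or zero. Put $V:=W^\perp$ and
$$I(\lambda):=\int_V\frac{d\xi}{|\lambda+\Psi(\xi)|^2},\qquad\lambda>0.\tag{1.3}$$
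The integral is with respect to Lebesgue measure on $V$, which is the unit mass if $V=\{0\}$.

**Theorem 1.1.** *For every Lévy noise, the following are equivalent:*

1. *$Z_0\ne\varnothing$ almost surely;*
2. *$Z_0\neq\varnothing$ with positive probability;*
3. *$I(1)<\infty$, and $G\{z\in V:\theta\cdot z<0\}>0$ for every $\theta\in V\setminus\{0\}$.*

*When they hold, almost surely*
$$\dim_{\rm H}Z_0=\liminf_{\lambda\to\infty}\frac{\log(1/I(\lambda))}{\log\lambda},\qquad\dim_{\rm P}Z_0=\limsup_{\lambda\to\infty}\frac{\log(1/I(\lambda))}{\log\lambda}.\tag{1.4}$$

If $V=\mathbf R^d$, the second condition in (3) says that no $\theta\cdot X$ with $\theta\neq0$ is a subordinator. For symmetric noise that condition can be omitted.

Theorem 1.1 follows from a finer statement about all levels. Call $y\in\mathbf R^d$ *admissible* if it is an interior point, relative to $y+V$, of the support of the restriction of $G$ to $y+V$. A *kernel* is a non-increasing function $K:(0,\infty)\to[0,\infty)$, extended by $K(0):=K(0+)$. We write $\mathrm{Cap}_K(A)>0$ if $A$ carries a probability measure $\mu$ with $\iint K(\|p-p'\|)\,\mu(dp)\mu(dp')<\infty$.

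**Theorem 1.2.** *Let $\dot L$ be any Lévy noise, and let $a\in\mathbf R^d$. If $I(1)=\infty$, or if $2a$ is not admissible, then $Z_a=\varnothing$ a.s. Otherwise $Z_a\neq\varnothing$ a.s., and for every kernel $K$ we have $\mathrm{Cap}_K(Z_a)>0$ a.s. or $\mathrm{Cap}_K(Z_a)=0$ a.s., according as*
$$\sum_{n\ge1}k_nI(2^n),\qquad k_n:=K(2^{-n})-K(2^{-n+1}),\tag{1.5}$$
*converges or diverges. In this case the dimensions of $Z_a$ are a.s. given by* (1.4).

**Corollary 1.3.** *Theorem 1.2 of* [14] *holds without* A3.

Examples outside the scope of [14] are given in Section 2.3.

The proof has two main ingredients. The first deals with asymmetry. The function $|\lambda+\Psi|^{-2}$ arises when $u$ is compared at two points neither of which is in the light cone of the other, and the forward Markov property does not apply to such pairs. We therefore run one characteristic coordinate backwards. For the Brownian sheet this is done with bridges [13]. Here the backward motion is a random thinning of the jumps, and we show that its conditional resolvent is close to that of $-X$, with a *relative* error that is small at every frequency.

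The second ingredient replaces absolute continuity. We show that if some point is hit, then a sublevel set of $|\Psi|$ is an approximate subgroup of $\mathbf R^d$. A theorem of Schreiber [20] then identifies the subspace $W$.

Section 2 contains preliminaries. Section 3 proves a covering estimate, and Section 4 deduces that $I(1)<\infty$ is necessary. Section 5 identifies the attained levels and constructs measures on the level sets. The main results are proved in Section 6. We use no result of [14].

Throughout, $B_\ell$ is the closed Euclidean ball of radius $\ell$ about $0$. We write $\preceq$ for the coordinatewise order on $\mathbf R^2$ and $\wedge$ for the coordinatewise minimum. The constants $c,C\in(0,\infty)$ may change from line to line. The probability space is complete.

## 2. The noise and its associated processes

### 2.1. Characteristic coordinates

Apply the isometry $p=(p_1,p_2):=(t-x,t+x)/\sqrt2$ to both the solution and the noise. On $H:=\{p:p_1+p_2>0\}$, the field $2u$ becomes
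$$U(p):=\dot L(T(p)),\qquad T(p):=\{q\in H:q\preceq p\},\qquad|T(p)|=\tfrac12(p_1+p_2)^2.$$
So $Z_a$ is an isometric copy of $Z(2a)$, where $Z(y):=\{p\in H:U(p)=y\}$.

By the Lévy–Itô decomposition [1, 6], $U$ is a continuous field plus an a.s. locally uniform limit of compensated finite sums of terms $z\mathbf 1_{\{q\preceq p\}}$. We use this version. Almost surely it has two properties:

- **(R1)** $U(p')\to U(p)$ whenever $p'\to p$ with $p'\succeq p$.
- **(R2)** $U$ is continuous at every point outside countably many lines parallel to the axes.

For $0<r<1/2$, put $Q_r:=[r,1/r)^2$. The law of $U$ is invariant under the shifts $p\mapsto p+(s,-s)$, and countably many shifts of the squares $Q_r$ cover $H$.

### 2.2. The associated processes

The function $\varrho:=|\Psi|^{1/2}$ is continuous, even and subadditive [2, §7]. Since $\operatorname{Re}\Psi\ge0$,
$$2^{-1/2}(\lambda+\varrho^2)\le|\lambda+\Psi|\le\lambda+\varrho^2.\tag{2.1}$$
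Subadditivity shows that $W$ is a subspace on which $\varrho$ is bounded. Hence
$$|\lambda+\Psi(v+v')|\asymp|\lambda+\Psi(v)|\qquad\text{uniformly in }v\in V,\ v'\in W,\ \lambda\ge1.\tag{2.2}$$
Also $I(\lambda)/4\le I(2\lambda)\le I(\lambda)$. If $I(1)<\infty$, then $I(\lambda)\to0$ as $\lambda\to\infty$.

A real Lévy process with bounded exponent is compound Poisson or zero [3, Chapter I]. Applying this to a basis of $W$, we find that the jumps of $X$ outside $V$ form a compound Poisson (or zero) process $X^1$. The remainder $X^0:=X-X^1$ is $V$-valued and independent of $X^1$. We write $\dot L=\dot L^0+\dot L^1$ and $U=U^0+U^1$ accordingly. The exponents of $X$ and $X^0$ differ by a bounded function. So using $X^0$ in (1.3) changes $I(\lambda)$ by at most a constant factor for $\lambda\ge1$.

### 2.3. Examples

**Example 2.1 (Failure of A3).** Let $d=1$ and $1/2<\alpha<2$, and put
$$\Psi(\xi)=\sum_{n\ge1}(n!)^\alpha\big(1-\cos(\xi/n!)\big).$$
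Then $\Psi(2\pi n!)/\Psi(\pi n!)=O(n^{\alpha-2})$, so A3 fails. However, $\Psi(\xi)=|\xi|^{\alpha+o(1)}$ at infinity. Hence $Z_0$ has dimension $2-1/\alpha$.

**Example 2.2 (Drift).** Let $d=1$ and $\alpha\le1/2$. There are no zeros if $\Psi(\xi)=|\xi|^\alpha$. If $\Psi(\xi)=|\xi|^\alpha+i\xi$, then $I(\lambda)\asymp1/\lambda$ and $Z_0$ has dimension $1$. So the answer is not determined by $\operatorname{Re}\Psi$.

**Example 2.3 (One-sided noise).** Let $X$ be an $\alpha$-stable subordinator with $1/2<\alpha<1$. Then $Z_a\ne\varnothing$ exactly when $a>0$, and its dimension is $2-1/\alpha$. No point of $Z_a$ lies in the light cone of another.

**Example 2.4 (Singular noise).** Let $d=2$, and let the components of $\dot L$ be a white noise and an independent Poisson noise. Then $\int_{\mathbf R^2}|1+\Psi|^{-2}=\infty$. But $V=\mathbf R\times\{0\}$, and $Z_0$ has dimension $3/2$.

## 3. A covering estimate

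Fix a smooth even function $\kappa:\mathbf R^d\to[0,1]$ that is supported in $B_1$, equals $1$ at $0$, and has a non-negative Fourier transform. A normalized convolution square of a bump function will do. Define
$$\phi_\epsilon(z):=\frac1{(2\pi)^d}\int e^{i\xi\cdot z}\kappa(\epsilon\xi)\,d\xi,\qquad I_\epsilon(\lambda):=\int_{\mathbf R^d}\frac{\kappa(\epsilon\xi)\,d\xi}{|\lambda+\Psi(\xi)|^2},\qquad\Gamma_\epsilon:=\int_{B_{2/\epsilon}}\frac{d\xi}{|1+\Psi(\xi)|^4}.$$
Then $\phi_\epsilon=\epsilon^{-d}\phi_1(\cdot/\epsilon)$, and $\phi_1$ is a Schwartz probability density.

Fix $r$ and $y$. Let $N(\delta)$ be the number of grid squares $[j\delta,(j+1)\delta)\times[k\delta,(k+1)\delta)$ that meet $Z(y)\cap Q_r$. In this section, constants depend only on $r$ and $d$. In particular, *they do not depend on $\Psi$.*

**Theorem 3.1.** *For all $\epsilon,\tau>0$ and $0<\delta\le r^2/8$,*
$$\mathrm P\{N(\delta)>\tau\}\le C\sqrt\delta+\frac{C\,\Gamma_\epsilon}{\tau\,I_\epsilon(1/\delta)}.\tag{3.1}$$

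We first estimate a second moment.

**Lemma 3.2.** *Let $\lambda_1,\lambda_2>0$, and let $E$ be the set of $(p,p')\in Q_r^2$ with $|p_j-p_j'|\le1/\lambda_j$ for $j=1,2$. Then*
$$\iint_E\mathrm E\big[\phi_\epsilon(U(p)-y)\,\phi_\epsilon(U(p')-y)\big]\,dp\,dp'\le C\,\Gamma_\epsilon\sqrt{I_\epsilon(\lambda_1)I_\epsilon(\lambda_2)}.$$

**Proof.** Let $R_\lambda f(z):=\int_0^\infty e^{-\lambda w}\,\mathrm Ef(z+X_w)\,dw$. This operator multiplies $e^{i\xi\cdot z}$ by $(\lambda+\Psi(\xi))^{-1}$. By symmetry we may restrict to $p_1\le p_1'$. Put $m:=p\wedge p'\in Q_r$, and introduce two areas as follows.

- If $p_2'\le p_2$, let $\alpha:=|T(p')\setminus T(m)|$ and $\beta:=|T(p)\setminus T(m)|$.
- If $p_2'>p_2$, let $\alpha:=|T(p_1',p_2)\setminus T(m)|$ and $\beta:=|T(p')\setminus T(p_1',p_2)|$.

In each case, the two regions and $T(m)$ are disjoint. The Jacobian of $(p,p')\mapsto(m,\alpha,\beta)$ is at least $4r^2$ in modulus, and $\lambda_1\alpha,\lambda_2\beta\le2/r$. Each case therefore contributes at most $C\int_{Q_r}\mathrm EF(U(m)-y)\,dm$, where, respectively,
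$$F=(R_{\lambda_1}\phi_\epsilon)(R_{\lambda_2}\phi_\epsilon)\qquad\text{or}\qquad F=\phi_\epsilon\cdot R_{\lambda_1}R_{\lambda_2}\phi_\epsilon.$$
In both cases $F\ge0$, and its Fourier transform is supported in $B_{2/\epsilon}$. By Plancherel's theorem, the Cauchy–Schwarz inequality and $\kappa^2\le\kappa$,
$$\int F\le\sqrt{I_\epsilon(\lambda_1)I_\epsilon(\lambda_2)}.$$

The image of Lebesgue measure on $Q_r$ under $m\mapsto|T(m)|$ has a density bounded by some $\eta\in C_c^\infty(0,\infty)$. Integration by parts gives $|\int\eta(w)e^{-wz}dw|\le C|1+z|^{-4}$ for $\operatorname{Re}z\ge0$. Since the Fourier transform of $F$ is bounded by $\int F$, Fourier inversion yields
$$\int_{Q_r}\mathrm EF(U(m)-y)\,dm\le\int\eta(w)\,\mathrm EF(X_w-y)\,dw\le C\,\Gamma_\epsilon\int F.\qquad\square$$

For the next two lemmas, suppose that the noise is compound Poisson. Thus $\dot L(A)=\sum_{q_i\in A}z_i$, where the atoms $(q_i,z_i)$ form a Poisson process on $H\times\mathbf R^d$ of intensity $dq\,\nu(dz)$, with $\nu$ finite, and $\Psi(\xi)=\int(1-e^{i\xi\cdot z})\,\nu(dz)$. Fix a finite set $\Lambda\subset Q_r$.

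For $v>0$, define $\pi_v:H\to H$ by
$$\pi_v(q):=\begin{cases}(\max(q_1,0),\,v)&\text{if }0<q_2\le v,\\ q&\text{otherwise.}\end{cases}$$
Let $\mathscr B_v$ be the $\sigma$-field generated by the point process $\{(\pi_v(q_i),z_i)\}$. For $p\in Q_r$, let $\mathscr G(p)$ be generated by the part of $\{(\pi_{p_2}(q_i),z_i)\}$ whose first coordinate is at most $p_1$. Then $U(p)$ is $\mathscr G(p)$-measurable.

**Lemma 3.3.** *If $Y\in L^2(\mathrm P)$, then $\mathrm E\max_{p\in\Lambda}\mathrm E[Y\mid\mathscr G(p)]^2\le16\,\mathrm EY^2$.*

**Proof.** This is Cairoli's argument. Let $\mathscr A_s$ be generated by the atoms whose position has first coordinate at most $s$. These $\sigma$-fields increase in $s$. The $\mathscr B_v$ decrease in $v$, because $\pi_v=\pi_v\circ\pi_{v'}$ for $v'<v$.

We have $\mathscr G(p)\subset\mathscr A_{p_1}$. Also, $\mathscr B_{p_2}$ is generated by $\mathscr G(p)$ and a $\sigma$-field independent of $\mathscr A_{p_1}$. Hence
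$$\mathrm E[Y\mid\mathscr G(p)]=\mathrm E\big[\mathrm E[Y\mid\mathscr A_{p_1}]\bigm|\mathscr B_{p_2}\big].$$
Apply Doob's $L^2$ inequality twice. $\square$

Let $p\in Q_r$ and $\alpha,\beta\in[0,\delta]$. Let $p'=p'(\alpha,\beta)$ be the point with $p_1'\ge p_1$ and $p_2'\le p_2$ for which
$$|T(p')\setminus T(p)|=\alpha,\qquad|T(p)\setminus T(p')|=\beta.$$
Then $|p_j'-p_j|\le\delta/r\le r/8$, so $p'\in Q_{r/2}$. Moreover $d\alpha\,d\beta\le C\,dp'$. The set $T(p)\setminus T(p')$ depends on $\beta$ but not on $\alpha$, so we may define
$$\chi_p(\beta):=\mathrm E\big[e^{-i\xi\cdot\dot L(T(p)\setminus T(p'))}\bigm|\mathscr G(p)\big].$$
Its mean is $e^{-\beta\overline{\Psi(\xi)}}$. The next lemma says that $\chi_p$ almost solves the same differential equation as its mean.

**Lemma 3.4.** *Put*
$$\Theta(\xi):=\max_{p\in\Lambda}\int_0^\delta\big|\chi_p'(\beta)+\overline{\Psi(\xi)}\,\chi_p(\beta)\big|\,d\beta.$$
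*Then $\mathrm E\,\Theta(\xi)\le C\sqrt\delta$ for all $\xi\in\mathbf R^d$.*

**Proof.** Write $\Psi=\Psi(\xi)$, $\sigma:=\operatorname{Re}\Psi$ and $\zeta_i:=e^{-i\xi\cdot z_i}-1$. Note that $|\zeta_i|^2=-2\operatorname{Re}\zeta_i$. The set $T(p)\setminus T(p')$ lies in the union of
$$D_0:=\{q\in H:q_1\le0,\ q_2\le p_2\}\qquad\text{and}\qquad D_1:=(0,p_1]\times(0,p_2].$$
Given $\mathscr G(p)$, the atoms of $D_j$ belong to $T(p)\setminus T(p')$ independently, each with probability $\theta_j$, where
$$\theta_0=1-(p_2'/p_2)^2,\qquad\theta_1=1-p_2'/p_2.$$
Therefore
$$\chi_p(\beta)=\prod_{j=0,1}\ \prod_{q_i\in D_j}(1+\theta_j\zeta_i).$$
As functions of $\beta\in[0,\delta]$, the $\theta_j$ satisfy
$$\theta_j(0)=0,\qquad\theta_j\le\tfrac14,\qquad c\le\theta_j'\le C,\qquad|D_0|\theta_0'+|D_1|\theta_1'=1.\tag{3.2}$$
The last identity is the derivative of $|D_0|\theta_0+|D_1|\theta_1=\beta$.

Define
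$$M_j(p):=\sum_{q_i\in D_j}\zeta_i+|D_j|\overline\Psi,\qquad M:=\max_{p\in\Lambda}\big(|M_0(p)|+|M_1(p)|\big),\qquad\Sigma:=\sum_{q_i\in D_0\cup D_1}|\zeta_i|^2.$$
Each $M_j$ is a compensated Poisson sum with $\mathrm E|M_j(p)|^2=2|D_j|\sigma$. The inequalities of Doob and Cairoli give
$$\mathrm EM^2\le C\sigma.\tag{3.3}$$
Since $|D_1|\ge r^2$, we also have
$$\Sigma=-2\operatorname{Re}\sum_{q_i\in D_0\cup D_1}\zeta_i\ \ge\ 2r^2\sigma-2M.\tag{3.4}$$

The identity $|1+\theta\zeta_i|^2=1-\theta(1-\theta)|\zeta_i|^2$ shows that $|\chi_p(\beta)|\le e^{-c\beta\Sigma}$. Logarithmic differentiation and (3.2) give
$$\frac{\chi_p'}{\chi_p}=-\overline\Psi+\sum_j\theta_j'M_j(p)-\sum_j\theta_j'\theta_j\sum_{q_i\in D_j}\frac{\zeta_i^2}{1+\theta_j\zeta_i},$$
and the denominators have modulus at least $1/2$. Thus
$$|\chi_p'+\overline\Psi\chi_p|\le C(M+\beta\Sigma)e^{-c\beta\Sigma}.$$
The integral of the right side over $[0,\delta]$ is at most $C\delta+CM\min(\delta,1/\Sigma)$.

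If $\sigma\le1/\delta$, then (3.3) gives $\mathrm E\Theta\le C\delta+C\delta\sqrt\sigma\le C\sqrt\delta$.

If $\sigma>1/\delta$, we use (3.4). On the event $\{M\le r^2\sigma/2\}$ it gives $\Sigma\ge r^2\sigma$ for every $p\in\Lambda$. Hence
$$\mathrm E\Theta\le C\delta+\frac{C\,\mathrm EM}{\sigma}+C\delta\,\mathrm E\big[M;\,M>r^2\sigma/2\big]\le C\delta+\frac C{\sqrt\sigma}+C\delta\,\frac{\mathrm EM^2}\sigma\le C\sqrt\delta.\qquad\square$$

**Proof of Theorem 3.1.** For finite $\Lambda\subset Q_r$, let $N_\Lambda$ count the grid squares that contain some $p\in\Lambda$ with $\|U(p)-y\|<\epsilon$. Let $\Lambda$ increase to the set of rational points of $Q_r$. By (R1), $N(\delta)$ is at most the increasing limit of $N_\Lambda$. So it suffices to prove (3.1) for $N_\Lambda$.

The exponents $n(1-e^{-\Psi/n})$ are compound Poisson and converge to $\Psi$ locally uniformly. The corresponding laws of $(U(p))_{p\in\Lambda}$ converge weakly, and $N_\Lambda>\tau$ is an open condition on this vector. The quantities $\Gamma_\epsilon$ and $I_\epsilon$ converge too. Since the constants do not depend on $\Psi$, we may assume that the noise is compound Poisson.

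Put $\lambda:=1/\delta$ and
$$h(z):=\int_0^\delta(1-\alpha/\delta)\,e^{-\alpha z}\,d\alpha,\qquad\operatorname{Re}z\ge0.$$
We have $h(0)=\delta/2$ and $zh(z)=1-\int_0^1e^{-s\delta z}ds$. So $(\lambda+z)h(z)$ is a fixed continuous function of $\delta z$ that has no zeros and tends to $1$ at infinity. Therefore
$$|h(z)|\asymp|\lambda+z|^{-1}.\tag{3.5}$$
Integration by parts also shows that, for $0\le\gamma\le\delta$,
$$\Big|\int_\gamma^\delta(1-\beta/\delta)\,e^{-(\beta-\gamma)z}\,d\beta\Big|\le\min(\delta,2/|z|)\le\frac C{|\lambda+z|}.$$
Now $\chi_p(\beta)-e^{-\beta\overline\Psi}=\int_0^\beta e^{-(\beta-\gamma)\overline\Psi}(\chi_p'+\overline\Psi\chi_p)(\gamma)\,d\gamma$. It follows that
$$\Big|\int_0^\delta(1-\beta/\delta)\,\chi_p(\beta)\,d\beta-\overline{h(\Psi)}\Big|\le\frac{C\,\Theta}{|\lambda+\Psi|}\qquad\text{for all }p\in\Lambda.\tag{3.6}$$

Consider
$$J(p):=\int_0^\delta\!\!\int_0^\delta(1-\alpha/\delta)(1-\beta/\delta)\,\phi_\epsilon\big(U(p'(\alpha,\beta))-y\big)\,d\alpha\,d\beta.$$
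The variable $\dot L(T(p')\setminus T(p))$ is independent of $\mathscr A_{p_1}$ and has the law of $X_\alpha$. Thus
$$\mathrm E[J(p)\mid\mathscr G(p)]=\frac1{(2\pi)^d}\int\kappa(\epsilon\xi)\,e^{i\xi\cdot(U(p)-y)}\,h(\Psi(\xi))\int_0^\delta(1-\beta/\delta)\,\chi_p(\beta)\,d\beta\,d\xi.$$
Suppose that $\|U(p)-y\|<\epsilon$. Then $\cos(\xi\cdot(U(p)-y))\ge1/2$ wherever $\kappa(\epsilon\xi)\neq0$. Taking real parts and using (3.5) and (3.6), we obtain
$$\mathrm E[J(p)\mid\mathscr G(p)]\ge c\,I_\epsilon(\lambda)-C\int\frac{\kappa(\epsilon\xi)\,\Theta(\xi)}{|\lambda+\Psi(\xi)|^2}\,d\xi.$$
The subtracted term does not depend on $p$. By Lemma 3.4 and Markov's inequality, it is at most half of the first term on an event $\Omega_0$ of probability at least $1-C\sqrt\delta$.

For a grid square $\Delta$, let $\Delta^*$ be the set of points of $Q_{r/2}$ within $\ell^\infty$-distance $\delta/r$ of $\Delta$. Put $J_\Delta:=\int_{\Delta^*}\phi_\epsilon(U(p')-y)\,dp'$. Then $J(p)\le CJ_\Delta$ for $p\in\Delta\cap\Lambda$, and so
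$$\mathbf 1_{\Omega_0}N_\Lambda\le\frac C{I_\epsilon(\lambda)^2}\sum_\Delta\max_{p\in\Lambda}\mathrm E[J_\Delta\mid\mathscr G(p)]^2.$$
The sets $\Delta^*$ have bounded overlap and side at most $3\delta/r$. Lemma 3.2, applied in $Q_{r/2}$, gives
$$\sum_\Delta\mathrm EJ_\Delta^2\le C\,\Gamma_\epsilon I_\epsilon(r\lambda/3)\le C\,\Gamma_\epsilon I_\epsilon(\lambda).$$
By Lemma 3.3, $\mathrm E[\mathbf 1_{\Omega_0}N_\Lambda]\le C\,\Gamma_\epsilon/I_\epsilon(\lambda)$. Markov's inequality now gives (3.1). $\square$

## 4. Polarity of points

From now on, constants may depend on $\Psi$ and $y$.

**Theorem 4.1.** *If $\mathrm P\{Z(y)\ne\varnothing\}>0$ for some $y\in\mathbf R^d$, then $I(1)<\infty$.*

We need the following theorem of Schreiber [20]; see also Fish [10]. A proof is included for convenience.

**Lemma 4.2.** *Let $A\subset\mathbf R^d$ be closed, symmetric and non-empty. Suppose that $A+A\subset A+B_b$ for some $b>0$. Then $A$ is at finite Hausdorff distance from a linear subspace.*

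**Proof.** The function $f(\xi):=b+\operatorname{dist}(\xi,A)$ is even, subadditive and $1$-Lipschitz. By Fekete's lemma, $f_\infty(\xi):=\lim_{s\to\infty}f(s\xi)/s$ exists and is a seminorm with $f_\infty\le f$. The convergence is uniform on the unit sphere, so
$$f(\xi)\le f_\infty(\xi)+\tfrac12\|\xi\|+C\qquad\text{for all }\xi.$$
Let $E:=\{f_\infty=0\}$. Since $f_\infty\le b$ on $A$, the set $A$ lies within bounded distance of $E$.

Conversely, let $\xi\in E$, and let $a$ be a point of $A$ nearest to $\xi$. Then $f_\infty(\xi-a)\le b$ and $\|\xi-a\|\le f(\xi)$. Hence
$$f(\xi)\le f(a)+f(\xi-a)\le2b+\tfrac12f(\xi)+C.$$
So $f$ is bounded on $E$. $\square$

**Proof of Theorem 4.1.** Put $m_j(\ell):=\int_{B_\ell}(1+\varrho(\xi))^{-j}d\xi$. We first check that
$$m_j(2\ell)\le C_j\,m_j(\ell)\qquad\text{for all }\ell>0.\tag{4.1}$$
Cover $B_{2\ell}$ by a bounded number of closed balls of radius $\ell/2$. If $\xi_0$ minimizes $\varrho$ on one of them, then $\varrho(\xi-\xi_0)\le2\varrho(\xi)$ on that ball. So the ball contributes at most $2^jm_j(\ell)$, which proves (4.1).

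By shift invariance, $\mathrm P\{Z(y)\cap Q_r\ne\varnothing\}>0$ for some $r$. Apply Theorem 3.1 with $\tau=1/2$, and with $\delta$ so small that $C\sqrt\delta$ is less than half of this probability. This gives $I_\epsilon(1/\delta)\le C\Gamma_\epsilon$ for all $\epsilon>0$. By (2.1) and (4.1),
$$m_4(\ell)\le C\,m_8(\ell)\qquad\text{for all }\ell>0.$$
Let $A_b:=\{\varrho\le b\}$. Then $m_8(\ell)\le|A_b\cap B_\ell|+b^{-4}m_4(\ell)$. So we can fix $b$ so large that
$$m_4(\ell)\le C\,|A_b\cap B_\ell|\qquad\text{for all }\ell>0.\tag{4.2}$$

Next we use the standard packing argument of additive combinatorics. Let $F\subset A_{4b}$ be a finite set whose distinct points satisfy $\varrho(\xi-\xi')>2b$. For large $\ell$, the sets $\xi+(A_b\cap B_\ell)$ with $\xi\in F$ are disjoint subsets of $A_{5b}\cap B_{2\ell}$. By (4.1) and (4.2),
$$\#F\cdot|A_b\cap B_\ell|\le(1+5b)^4\,m_4(2\ell)\le C\,|A_b\cap B_\ell|.$$
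Since $A_b$ is a neighbourhood of $0$, this gives $\#F\le C$. For a maximal such $F$ we have
$$A_{2b}+A_{2b}\subset A_{4b}\subset F+A_{2b}.$$

By Lemma 4.2, $A_{2b}$ is at finite Hausdorff distance from a subspace $E$. Subadditivity and continuity make $\varrho$ bounded on $E$, so $E\subset W$. With $k:=\dim W$, it follows that $|A_b\cap B_\ell|\le C\ell^k$ for $\ell\ge1$. Finally, (2.1), (2.2) and (4.2) give
$$\ell^k\int_{V\cap B_\ell}\frac{d\xi}{|1+\Psi(\xi)|^2}\le C\,m_4(2\ell)\le C\ell^k.$$
Let $\ell\to\infty$. $\square$

**Corollary 4.3.** *If $I(1)<\infty$, then for all $\tau>0$ and $0<\delta\le r^2/8$,*
$$\mathrm P\{N(\delta)>\tau\}\le C\sqrt\delta+\frac C{\tau\,I(1/\delta)}.$$

**Proof.** Let $k=\dim W$. By (2.2), $\Gamma_\epsilon\le C\epsilon^{-k}$, and $\liminf_{\epsilon\to0}\epsilon^kI_\epsilon(\lambda)\ge cI(\lambda)$ uniformly in $\lambda\ge1$. Let $\epsilon\to0$ in (3.1). $\square$

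## 5. The levels that are attained

In this section we assume that $I(1)<\infty$. The measure $\int_0^\infty we^{-w}\mathrm P\{X^0_w\in\cdot\}\,dw$ then has an integrable Fourier transform on $V$. So it has a bounded continuous density $g$ on $V$. We put $g:=0$ off $V$, and let $\mathscr O:=\{g>0\}$. This set is non-empty and open in $V$.

**Lemma 5.1.** *We have $0\in\overline{\mathscr O}$ and $\mathscr O+\overline{\mathscr O}\subset\mathscr O$. Almost surely, $U^0(p)\in\mathscr O$ for all $p\in H$.*

**Proof.** For almost every $w$ we have $X_w^0\in\mathscr O$ a.s. By right continuity, $X^0_w\in\overline{\mathscr O}$ a.s. for every $w\ge0$. In particular $0\in\overline{\mathscr O}$.

For $v>0$, the continuous function $z\mapsto\mathrm Eg(z-X^0_v)$ on $V$ is the density of
$$\int_v^\infty(w-v)\,e^{v-w}\,\mathrm P\{X_w^0\in\cdot\}\,dw.$$
It is therefore at most $e^vg(z)$. If $z\in\mathscr O+\overline{\mathscr O}$, then the open set $z-\mathscr O$ meets $\mathscr O$, so it is charged by the law of some $X_v^0$. Hence $g(z)>0$.

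Choose a countable dense set of points $m\in H$ at which $U^0(m)\in\mathscr O$ a.s. Almost surely, $U^0(p)-U^0(m)\in\overline{\mathscr O}$ for all these $m$ and all rational $p\succeq m$. By (R1), the same holds for all $p\succeq m$. Every $p\in H$ dominates some $m$, and so $U^0(p)\in\mathscr O+\overline{\mathscr O}\subset\mathscr O$. $\square$

**Lemma 5.2.** (i) *A point $y$ is admissible if and only if $\mathrm P\{y-X_1^1\in\mathscr O\}>0$.*

(ii) *The origin is admissible if and only if $G\{z\in V:\theta\cdot z<0\}>0$ for all $\theta\in V\setminus\{0\}$.*

**Proof.** (i) The laws of $X_w^1$, $w>0$, are mutually equivalent. Hence the restriction of $G$ to $y+V$ is equivalent to the measure on $y+V$ with continuous density $z\mapsto\mathrm Eg(z-X_1^1)$. Its support is the closure of the relatively open set
$$O_y:=\big\{z\in y+V:\mathrm P\{z-X_1^1\in\mathscr O\}>0\big\}.$$
So $y$ is admissible if $y\in O_y$.

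Conversely, let $y$ be admissible. Since $0\in\overline{\mathscr O}$, the open set $y-\mathscr O$ meets $\overline{O_y}$, and hence meets $O_y$. By Lemma 5.1, $y\in O_y+\mathscr O\subset O_y$.

(ii) Let $S$ be the support of the restriction of $G$ to $V$. It is a semigroup because $G*G\ll G$, and it contains $\mathscr O$. The stated condition says that $S$ lies in no half-space $\{z\in V:\theta\cdot z\ge0\}$. This is clearly necessary for $0\in\operatorname{int}S$.

If the condition holds, then the convex cone generated by $S$ is $V$. Take $z_0\in\operatorname{int}S$ and write $-z_0=\sum_jc_jz_j$ with $c_j\ge0$ and $z_j\in S$. After moving $z_0$ slightly, we may assume that $c_j=n_j/n$ with positive integers $n_j,n$. Then
$$0=nz_0+\sum_jn_jz_j\in\operatorname{int}S+S\subset\operatorname{int}S.\qquad\square$$

The measure on the level set comes from the usual second-moment construction; compare [16].

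**Proposition 5.3.** *Let $K$ be a kernel for which* (1.5) *converges, and let $b>0$. There is $r$ such that, for every $y$ with $g(y)\ge b$,*
$$\mathrm P\big\{\mathrm{Cap}_K\{p\in\overline{Q_r}:U^0(p)=y\}>0\big\}>0.$$

**Proof.** If $V=\{0\}$, then $U^0\equiv0$ and $I(\lambda)=\lambda^{-2}$, and Lebesgue measure on $Q_r$ has finite energy.

Otherwise we work in $V$ with the noise $\dot L^0$ and drop the superscript. By Section 2.2, the convergence of (1.5) is unaffected. Now $\Gamma_\epsilon\le I(1)$ and $I_\epsilon\le I$. Define
$$\mu_\epsilon(dp):=\mathbf 1_{Q_r}(p)\,\phi_\epsilon(U(p)-y)\,dp.$$

Write $f_\epsilon(w):=\mathrm E\phi_\epsilon(X_w-y)$. Then $\int_0^\infty we^{-w}f_\epsilon(w)\,dw\to g(y)$ as $\epsilon\to0$. Fourier inversion also gives $\int_0^\infty we^{-\lambda w}f_\epsilon(w)\,dw\le I(\lambda)$ for every $\lambda>0$. So the ranges $w\le1/\lambda$ and $w\ge\lambda$ together contribute at most
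$$eI(\lambda)+e^{-\lambda/2}I(1/2)$$
to the first integral. Fix $\lambda>1$ for which this is less than $b/2$. For small $r$, the image of Lebesgue measure on $Q_r$ under $p\mapsto|T(p)|$ has density at least $1/2$ on $[1/\lambda,\lambda]$. With this choice of $r$,
$$\liminf_{\epsilon\to0}\mathrm E\mu_\epsilon(Q_r)>0.$$

Choose $\lambda_n\to\infty$ with $\sum_n\sqrt{I(\lambda_n)}<\infty$, and put
$$\widetilde K(p,p'):=1+K(1)+\sum_nk_n\mathbf 1_{\{\|p-p'\|<2^{-n+1}\}}+\sum_n\sum_{j=1,2}\mathbf 1_{\{|p_j-p_j'|<1/\lambda_n\}}.$$
This function is lower semicontinuous and dominates $1+K(\|p-p'\|)$. It is infinite whenever $p$ and $p'$ share a coordinate. Applying Lemma 3.2 to each term, we get
$$\sup_\epsilon\mathrm E\iint\widetilde K\,d\mu_\epsilon\,d\mu_\epsilon<\infty.$$
By the Paley–Zygmund and Markov inequalities, there are $c$ and $C$ such that the event
$$\Big\{\mu_\epsilon(Q_r)\ge c,\ \iint\widetilde K\,d\mu_\epsilon\,d\mu_\epsilon\le C\Big\}$$
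has probability at least $c$ for all small $\epsilon$.

With probability at least $c$, this event occurs for infinitely many $\epsilon=1/n$. For such an outcome, a subsequence of the $\mu_{1/n}$ converges weakly to a non-zero measure $\mu$ on $\overline{Q_r}$ with $\iint\widetilde K\,d\mu\,d\mu\le C$. In particular, $\mu$ has finite $K$-energy and charges no line parallel to an axis. By (R2), $U$ is continuous at $\mu$-almost every point.

If $U$ is continuous at $p$ and $U(p)\ne y$, then $\phi_\epsilon(U(\cdot)-y)\to0$ uniformly near $p$. So $p\notin\operatorname{supp}\mu$. Thus $\mu$ is carried by $\{U=y\}$. $\square$

## 6. Proofs of the main results

**Proof of Theorem 1.2.** Put $y:=2a$. If $I(1)=\infty$, then $Z(y)=\varnothing$ a.s. by Theorem 4.1. From now on assume that $I(1)<\infty$.

*Inadmissible levels.* For fixed $p$, the law of $U^1(p)$ is equivalent to that of $X_1^1$. Moreover, every value of $U^1$ is taken at a rational point. So if $y$ is not admissible, Lemma 5.2 shows that a.s. $y-U^1(p)\notin\mathscr O$ for all $p$. By Lemma 5.1, $Z(y)=\varnothing$ a.s.

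*Positive capacity.* Let $y$ be admissible, and let (1.5) converge. By Lemma 5.2 there is $b>0$ with $\mathrm P\{g(y-X_1^1)\ge b\}>0$. Take $r$ from Proposition 5.3. With positive probability, $U^1$ is constant on $\overline{Q_r}$ and $g(y-U^1(r,r))\ge b$. Conditioning on $\dot L^1$, we find that $\mathrm{Cap}_K(Z(y)\cap\overline{Q_r})>0$ with positive probability.

The restrictions of $U$ to the squares $\overline{Q_r}+j(3/r,-3/r)$, $j\in\mathbf Z$, involve disjoint parts of the noise. They are therefore independent, and they are identically distributed up to the shift. Hence $\mathrm{Cap}_K(Z(y))>0$ a.s. The choice $K\equiv1$ shows that $Z(y)\ne\varnothing$ a.s.

*Zero capacity.* Let (1.5) diverge. We pass from box counting to capacity as in [19, Section 2]. Put $N_n:=N(2^{-n-1})$. Every probability measure $\mu$ on $Z(y)\cap Q_r$ satisfies
$$\iint K(\|p-p'\|)\,d\mu\,d\mu\ \ge\ \sum_nk_n\,(\mu\otimes\mu)\{\|p-p'\|\le2^{-n}\}\ \ge\ \sum_n\frac{k_n}{N_n},\tag{6.1}$$
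where the last step is the Cauchy–Schwarz inequality.

Fix $\eta>0$, and put $a_n:=k_nI(2^n)$. By Corollary 4.3 there are $\tau$ and $n_0$ such that the events $E_n:=\{N_n>\tau/I(2^n)\}$ have probability at most $\eta$ for $n\ge n_0$. Markov's inequality shows that, for each $m$,
$$\sum_{n=n_0}^ma_n\mathbf 1_{E_n^c}\ge\frac12\sum_{n=n_0}^ma_n$$
with probability at least $1-2\eta$. With probability at least $1-2\eta$, this holds for infinitely many $m$, and then the last series in (6.1) diverges. Since $\eta$ is arbitrary, $\mathrm{Cap}_K(Z(y)\cap Q_r)=0$ a.s. Countably many shifted squares cover $H$, so $\mathrm{Cap}_K(Z(y))=0$ a.s.

*Hausdorff dimension.* Let $\underline\gamma$ and $\overline\gamma$ be the lower and upper limits in (1.4). Both can be computed along $\lambda=2^n$. For $K(\ell)=\ell^{-\gamma}$ with $\gamma>0$, the series (1.5) converges if $\gamma<\underline\gamma$ and diverges if $\gamma>\underline\gamma$. By Frostman's theorem, the Hausdorff dimension of a non-empty Borel set equals its capacitary dimension [18, Chapter 8]. Hence $\dim_{\rm H}Z(y)=\underline\gamma$ a.s.

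*Packing dimension.* By Corollary 4.3 and the Borel–Cantelli lemma, a.s. $N(2^{-n})\le n^2/I(2^n)$ for all large $n$. So $Z(y)\cap Q_r$ has upper box dimension at most $\overline\gamma$. By countable stability, $\dim_{\rm P}Z(y)\le\overline\gamma$.

For the converse, let $0<\gamma<\overline\gamma$. The set $\mathcal N:=\{n\ge1:I(2^n)\le2^{-n\gamma}\}$ is infinite, and (1.5) converges for the kernel
$$K(\ell):=\sum_{n\in\mathcal N}n^{-2}\,2^{n\gamma}\,\mathbf 1_{\{\ell\le2^{-n}\}}.$$
Hence a.s. $Z(y)$ carries a probability measure $\mu$ of finite $K$-energy. For $\mu$-almost every $p$,
$$\mu(p+B_{2^{-n}})\le C(p)\,n^2\,2^{-n\gamma}\qquad\text{for all }n\in\mathcal N.$$
So the upper local dimension of $\mu$ is at least $\gamma$ almost everywhere. A Borel set that carries such a measure has packing dimension at least $\gamma$ [9, Proposition 2.3]. Let $\gamma\uparrow\overline\gamma$. $\square$

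**Proof of Theorem 1.1.** Combine Theorem 1.2, for $a=0$, with Lemma 5.2(ii). If the noise is symmetric and $I(1)<\infty$, then the set $S$ in the proof of that lemma is symmetric and has interior points in $V$. So the second condition in (3) holds automatically. $\square$

**Proof of Corollary 1.3.** If $\Psi$ is bounded on a line through the origin, then it is bounded on a tube around that line, and A2 fails. So A1 and A2 imply that $V=\mathbf R^d$ and
$$I(\lambda)=(2\pi)^d\int_0^\infty we^{-\lambda w}\,\Phi(w)\,dw.$$
Since $\Phi$ is non-increasing, $I(1)<\infty$ if and only if $\int_0^1w\Phi(w)\,dw<\infty$.

Suppose that this holds. Monotonicity gives $I(\lambda)\ge c\lambda^{-2}\Phi(1/\lambda)$, so $\underline\gamma$ is at most the right side of (1.2). Conversely, if $\Phi(w)\le Cw^{-\gamma}$ on $(0,1]$ with $0\le\gamma<2$, then $I(\lambda)\le C\lambda^{\gamma-2}$ for $\lambda\ge1$. Together with $\underline\gamma\ge0$, this gives the opposite inequality. Now apply Theorem 1.1. $\square$
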